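\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The Exponent $2/3$ in the Graham--Pollak Addressing of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

An addressing of a connected graph $G$ labels the vertices with words over $\{0,1,*\}$ so that the distance between two vertices is the number of positions where one word has $0$ and the other has $1$. The least possible word length, denoted $ad(G)$, is the biclique partition number of the distance multigraph of $G$. Winkler proved that $ad(G)\le n-1$, and Graham guessed that equality is typical. Alon, Cioab\u{a}, Gilbert, Koolen and McKay refuted this guess with a logarithmic saving. We show that the saving for a random graph can be a power of $n$, and we find the power. If $\min\{p,1-p\}$ lies between $n^{-1/12}$ and a fixed negative power of $\log n$, then $ad(G_{n,p})=n-n^{2/3+o(1)}$ with high probability. The lower bound $ad(G_{n,p})\ge n-O(n^{2/3}\log n)$ also holds at all intermediate densities, including $p=1/2$.

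\section{Introduction}

For a graph or multigraph $H$, let $bp(H)$ be the least number of complete bipartite graphs (bicliques) that together cover each pair of vertices exactly as often as its multiplicity in $H$. Graham and Pollak \cite{GP} introduced this parameter to study addressings. An \emph{addressing} of a connected graph $G$ assigns to the vertices words of a common length over $\{0,1,*\}$, so that the distance between any two vertices equals the number of positions in which one word has $0$ and the other has $1$. Each position defines a biclique. Thus the least length $ad(G)$ of an addressing is $bp$ of the multigraph in which every pair has multiplicity equal to its distance in $G$. Winkler \cite{Winkler} proved the squashed cube conjecture, which says that $ad(G)\le n-1$ for every connected graph on $n$ vertices.

The typical value of $bp$ for simple graphs is now well understood. Erd\H{o}s conjectured (see \cite{KRW}) that $bp(G_{n,1/2})=n-\alpha(G_{n,1/2})$ with high probability (whp). Alon \cite{Alon} disproved this, and Alon, Bohman and Huang \cite{ABH} improved the saving by a constant factor. Chung and Peng \cite{CP} showed that the saving is at most polylogarithmic. Bohman and Hofstad \cite{BH} found the density $p_0\approx0.312$ at which the formula of Erd\H{o}s breaks down, and proved that $n-bp(G_{n,p})=\Theta(\log n)$ whp for constant $p<1/2$. Deng, Tang and Yang \cite{DTY} recently extended the last statement to every constant $p\in(0,1)$, which settles a conjecture of Alon.

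Much less is known about the addressing problem itself. Graham \cite{Graham} suggested that $ad(G)=n-1$ for almost all graphs. Alon, Cioab\u{a}, Gilbert, Koolen and McKay \cite{ACGKM} showed instead that $ad(G_{n,1/2})\le n-(2-o(1))\log_2n$ whp. The best earlier lower bound we know of is the eigenvalue bound in \cite{GP}, which gives $(1/2+o(1))n$. The upper bounds in \cite{Alon,ABH,BH,ACGKM} all come from one small, unusually structured induced subgraph, and one might expect this to be the only source of savings. Our theorem shows that for addressings it is not.

\begin{thm}\label{main}
Let $q=\min\{p,1-p\}$ and suppose that $q\ge n^{-1/12}$. Then:
\begin{itemize}
\item[i.] $ad(G_{n,p})\ge n-O(n^{2/3}\log n)$ whp.
\item[ii.] If $q\le(\log n)^{-230}$, then $ad(G_{n,p})\le n-n^{2/3}(\log n)^{-80}$ whp.
\end{itemize}
\end{thm}
\noindent
Together the two parts give
\[
ad(G_{n,p})=n-n^{2/3+o(1)}\ \text{ whp}\qquad\text{for }n^{-1/12}\le q\le(\log n)^{-230}.
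\]
The exponent does not depend on $p$, and it is the same for sparse and for dense graphs. At the upper end of this range, cliques and independent sets have only polylogarithmic size. The constants $1/12$, $80$ and $230$ are not optimized. Theorem~\ref{main} does not determine the order of $n-ad(G_{n,p})$ for constant $p$, where we obtain only part i. We return to this in the Conclusion.

Part i is a first moment argument over $\FF_2$. Most of the work is in part ii, where the construction uses almost all of the vertices. We cut the vertex set into gadgets of polylogarithmic size. A domino tiling argument shows that each gadget can imitate a single integer variable, which replaces the partition problem by the problem of writing an integral quadratic form as a sum of products of linear forms. Flows in grids reduce the number of variables to about $n^{2/3}$. We then use small zeros of indefinite forms to write the reduced form with one percent fewer products than variables, and with coefficients small enough for the products to be realized by edge-disjoint bicliques.

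Section~2 contains preliminaries and an informal explanation of the exponent. Part i is proved in Section~3. Sections~4 and~5 supply the two deterministic ingredients of part ii, which is proved in Section~6. Section~7 lists open questions. Throughout, $n$ is large, $q\ge n^{-1/12}$, logarithms are natural, and implied constants are absolute.

\section{Preliminaries}

\subsection{Bicliques and quadratic forms}

Let $V$ be the vertex set of $G=G_{n,p}$. Let $D$ be the multigraph, and also the symmetric matrix with zero diagonal, in which $D_{uv}=1$ if $uv$ is an edge of $G$ and $D_{uv}=2$ otherwise. Whp $G$ has diameter two, so $ad(G)=bp(D)$, and from now on we work with $D$. Its multiplicities are independent, and there is a value $\beta\in\{1,2\}$ that each of them takes with probability $1-q$.

Write $x(A)=\sum_{v\in A}x_v$. The bicliques with sides $(A_i,B_i)$ partition $D$ if and only if
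\begin{equation}\label{form}
\sum_{u<v}D_{uv}x_ux_v=\sum_i x(A_i)\,x(B_i).
\end{equation}
The following observation is used in \cite{ACGKM}.

\begin{lem}\label{extend}
For every $U\subseteq V$ we have $bp(D)\le bp(D[U])+|V\setminus U|+1$.
\end{lem}
\begin{proof}
Order $V\setminus U$. To a partition of $D[U]$ add the biclique $(U,V\setminus U)$. For each $v\notin U$ add the star joining $v$ to all its non-neighbors in $G$ and to its later neighbors in $V\setminus U$.
\end{proof}

\subsection{The exponent}

This subsection is motivation only. Suppose that (\ref{form}) has $n-k$ terms, with $|A_i|\le|B_i|$. As in Tverberg's proof \cite{Tverberg} of the Graham--Pollak theorem, the form vanishes on the subspace defined by the equations $x(A_i)=0$, which has dimension at least $k$. This imposes about $k^2$ conditions on the random matrix $D$, so the sets $A_i$ must carry about $k^2$ bits of information. It turns out that a biclique can contribute substantially to this total only if $|B_i|$ is at least about $k$. Since $\sum|A_i||B_i|\le n^2$, we get $k^2\cdot k\lesssim n^2$.

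Accordingly, our construction has about $n^{2/3}$ bicliques in which both sides may have about $n^{2/3}$ vertices. Such bicliques are available because every multiplicity in $D$ is positive. They do not exist in the simple graph $G_{n,p}$ in our range of $p$.

\subsection{Results from the literature}

Besides standard concentration inequalities, Menger's theorem and Minkowski's second theorem, we use the following facts.
\begin{itemize}
\item[(F1)] An indefinite integral quadratic form in five variables, with coefficients at most $M$ in absolute value, has a nonzero integer zero with coordinates $O(M^2)$. This combines theorems of Meyer and Cassels; see \cite[Chapter 6]{Cassels}.
\item[(F2)] Let $W$ be a random real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent. Suppose that, uniformly, the off-diagonal entries have mean zero, variance $1+o(1)$ and bounded fourth moments, and the diagonal entries have second moments $o(N)$. Then the eigenvalue distribution of $W/\sqrt N$ converges in probability to the semicircle law. This follows from \cite[Theorem 2.9]{BS}, since normalizing the variances and replacing the diagonal changes $W$ by $o(N)$ in Frobenius norm whp.
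\item[(F3)] For every prime $\pi$ there is a generalized quadrangle of order $\pi$ \cite{PT}. It has $\pi^3+\pi^2+\pi+1$ points and equally many lines, and its incidence graph is $(\pi+1)$-regular with no cycle of length less than $8$.
\end{itemize}

\subsection{Two technical lemmas}

Call a subspace $W'\le\FF_2^V$ \emph{$j$-spread} if there are disjoint sets $I_1,\dots,I_j\subseteq V$ such that restriction to each $I_a$ is injective on $W'$. Every subspace is $1$-spread.

\begin{lem}\label{anti}
Let $W'\le W\le\FF_2^V$ have dimensions $r'$ and $r$, and let $W'$ be $j$-spread. For any fixed function $\psi$, the probability that $x^TDy\equiv\psi(x,y)\pmod 2$ for all $x\in W$ and $y\in W'$ is at most
\[
\exp\bigl(-\min\{1,jq\}\,r'(r-1)/8\bigr).
\]
\end{lem}
\begin{proof}
Write $x\wedge y=xy^T+yx^T$, and let $\mathcal T$ be the span of these matrices over $x\in W$ and $y\in W'$. Fix $a\le j$. Choose $I\subseteq I_a$ such that restriction to $I$ is an isomorphism on $W'$, and let $(w_c)_{c\in I}$ be the basis of $W'$ that restricts to the standard basis. Every $\Theta\in\mathcal T$ has the form
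\[
\Theta=\sum_{c\in I}x_c\wedge w_c+\sum_{c<c'}\theta_{cc'}\,w_c\wedge w_{c'},
\]
where each $x_c\in W$ vanishes on $I$. The $(c,c')$ entry of $\Theta$ is $\theta_{cc'}$, and column $c$ equals $x_c$ plus a vector determined by $\theta$. Hence $\Theta$ is determined by its entries on pairs meeting $I_a$, and
\[
R:=\dim\mathcal T=r'(r-r')+\tbinom{r'}2\ge r'(r-1)/2 .
\]
Choose $R$ pairs meeting $I_a$ whose entries determine $\Theta$, and let $m_a$ count the ones among these entries. For uniformly random $\Theta\in\mathcal T$, the variable $m_a$ is binomial with parameters $R$ and $1/2$.

The event in the lemma prescribes the linear functional $\Theta\mapsto\sum_{u<v}D_{uv}\Theta_{uv}$ on $\mathcal T$. By Fourier inversion its probability is at most $\EE_\Theta(1-2q)^{|\Theta|}$, where $|\Theta|$ counts the ones above the diagonal. A pair meets at most two of the sets $I_a$, so $|\Theta|\ge\frac12\sum_am_a$. By convexity the probability is at most
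\[
\frac1j\sum_a\EE\,e^{-qjm_a}=\Bigl(\frac{1+e^{-qj}}2\Bigr)^R\le e^{-\min\{1,jq\}R/4}.\qedhere
\]
\end{proof}

The second lemma uses the dyadic transport scheme familiar from the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

\begin{lem}\label{flow}
Let $\ell\ge4$ be a power of two and $\Delta\ge1$. Suppose that $f:[\ell]^2\to\ZZ$ has sum zero, and that $|\sum_{I\times I'}f|\le\Delta\max\{|I|,|I'|\}$ for all intervals $I,I'$. Then $f$ is the divergence of an integer flow in the grid $[\ell]^2$ that carries $O(\Delta\log\ell)$ on each edge. If $f$ is supported on the triangle $\{(\alpha,\alpha'):\alpha<\alpha'\}$, then the flow can be confined to this triangle.
\end{lem}
\begin{proof}
Let $f_j$ be obtained by averaging $f$ over dyadic squares of side $2^j$, so that $|f_j|\le\Delta2^{-j}$. The function $f_j-f_{j+1}$ has sum zero on each dyadic square of side $2^{j+1}$. Equalizing it first along the rows of each such square and then along the columns gives a real flow bounded by $O(\Delta)$. Sum over $j$ and apply the integral flow theorem.

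For the last statement, fold the grid along the diagonal and move each diagonal point to an adjacent point of the triangle. Every edge can then be rerouted along a path of length at most two in the triangle, and each edge of the triangle is used $O(1)$ times.
\end{proof}

\section{Lower bound on $ad(G_{n,p})$}

We now prove part i. Let $k=\lceil Cn^{2/3}\log n\rceil$, where $C$ is a large constant, and let $j=\lceil1/q\rceil$.

We will describe triples $(W,W',\psi)$ as in Lemma~\ref{anti} by words whose letters are vertices and two punctuation marks. There are $(n+2)^m$ words of length $m$, and $\sum_{m\ge1}(n+2)^mn^{-3m}=O(n^{-2})$. We use at most $n$ decoding rules, all independent of $G$. Hence the following holds whp. Whenever a word of length $m$ describes a triple for which $W'$ is $j'$-spread and the event in Lemma~\ref{anti} occurs,
\begin{equation}\label{words}
\min\{1,j'q\}\,r'(r-1)\le24\,m\log n.
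\end{equation}
Assume this, and suppose for a contradiction that at most $n-k$ bicliques $(A_i,B_i)$, with $1\le|A_i|\le|B_i|$, partition $D$. By (\ref{form}),
\begin{equation}\label{bilinear}
x^TDy=\sum_i\bigl(x(A_i)y(B_i)+x(B_i)y(A_i)\bigr).
\end{equation}
Let $Z=\{x\in\FF_2^V:x(A_i)=0\text{ for all }i\}$, and fix a $k$-dimensional subspace $Z_0\le Z$. For $a=1,\dots,j$ in turn, let $I_a$ be a maximal set of coordinates outside $I_1\cup\dots\cup I_{a-1}$ that are linearly independent as functionals on $Z_0$.

\medskip\noindent
{\bf Case 1:} $|I_j|<k/2$.

Let $U=I_1\cup\dots\cup I_{j-1}$, so that $|U|\le k/q$. A vector of $Z_0$ that vanishes on $I_j$ is supported on $U$. So the space $W$ of vectors in $Z$ supported on $U$ has dimension more than $k/2$. It is defined by $U$ and at most $|U|$ of the sets $A_i\cap U$. Counting edge ends in $U$ gives
\[
\sum_i|A_i\cap U|^2\le\sum_i|A_i\cap U|\,|B_i|\le2n|U| .
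\]
By Cauchy--Schwarz, $W$ is described by a word of length $O(|U|\sqrt n)$. The form (\ref{bilinear}) vanishes modulo $2$ on $W\times W$. Applying (\ref{words}) with $W'=W$ and $j'=1$ gives $qk^2=O(kq^{-1}\sqrt n\log n)$. Hence $k=O(q^{-2}\sqrt n\log n)=O(n^{2/3}\log n)$, a contradiction for large $C$.

\medskip\noindent
{\bf Case 2:} $|I_j|\ge k/2$.

Choose a subspace of $Z_0$ of dimension $\lceil k/2\rceil$ on which restriction to $I_j$ is injective. For each $a<j$, the coordinates in $I_j$ are linear combinations on $Z_0$ of those in $I_a$. So this subspace is $j$-spread.

Let $M_s$ be the number of $i$ with $|A_i|\ge s$, and let $W_s$ be the subspace of $\FF_2^V$ defined by the equations $x(A_i)=0$ with $|A_i|<s$. Then $Z\le W_s$ and $\dim W_s\ge k+M_s$. Fix a threshold $s^*<n$, to be specified in terms of $k$ and $n$, and put
\[
E=\sum_{i:\,|A_i|<s^*}|A_i|\le\sum_{s\le s^*}M_s .
\]
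Let $W'$ be the first $j$-spread subspace of $W_{s^*}$ of dimension $\lceil k/2\rceil$, in a fixed ordering of all subspaces.

For $s\le s^*$, list the sets $A_i$ of size less than $s^*$, and both sides of every biclique with $|A_i|\ge s$. This list determines $W_s$ and $W'\le W_s$. By (\ref{bilinear}) it also determines $x^TDy$ modulo $2$ on $W_s\times W'$. Since $\sum_i|A_i||B_i|\le n^2$, the list has length $O(E+n^2/s)$. Therefore (\ref{words}) gives
\begin{equation}\label{level}
k(k+M_s)\le C_1(E+n^2/s)\log n\qquad(1\le s\le s^*),
\end{equation}
where $C_1$ is an absolute constant. Take $s^*=\lfloor k/(2C_1\log n)\rfloor$. Summing (\ref{level}) over $s$ gives $kE\le kE/2+O(n^2\log^2n)$, so $E=O(n^2\log^2n/k)$. Now (\ref{level}) with $s=s^*$ yields $k^3=O(n^2\log^3n)$. This is again a contradiction for large $C$, and part i is proved.

\section{A tiling gadget}

Following Bohman and Hofstad \cite{BH}, we fix the smaller side of a biclique, called its base, and choose the other side one vertex at a time. Let $T$ and $T'$ be two copies of a set equipped with a family of bases. We regard $T\times T'$ as an array of cells. A \emph{tile} is a set $A\times\{v\}$ or $\{u\}\times A'$, where $A$ and $A'$ are bases of $T$ and $T'$.

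\begin{prop}\label{gadget}
For every integer $K\ge1$ there are a set $T$ of $g=O(K^{14})$ vertices, a family of $g-1$ bases in $T$, and a weight function $\omega:T\to\{0,\pm1\}$ taking each of the values $\pm1$ exactly $10^4K^2$ times, with the following property. Let $\beta\in\{1,2\}$, and let $d:T\times T'\to\{0,1,2\}$ equal $\beta$ on all but at most $K$ cells. If
\[
\sum_{u,v}\omega(u)\omega(v)d(u,v)=0,
\]
then $d$ is the sum of the indicator functions of a set of distinct tiles.
\end{prop}

Put $s=2\cdot10^4K^2$ and $\rho=100K$. We start with a lemma on checkerboards with separated holes, in the spirit of Aldred, Anstee and Locke \cite{AAL}. Cut an $s\times s$ checkerboard into $2\times2$ \emph{squares}. Two cells are \emph{far} if their row numbers or their column numbers differ by at least $\rho$.

\begin{lem}\label{board}
Suppose that at most $K$ squares are \emph{blocked}, and that $r\le18K$ black cells and $r$ white cells are \emph{holes}. Suppose that each hole is far from all other holes and from all blocked cells. Then, for $\beta\in\{1,2\}$, some set of distinct dominoes covers no blocked cell, covers each hole $\beta-1$ times, and covers every other cell $\beta$ times.
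\end{lem}
\begin{proof}
Consider the grid graph of unblocked squares, and call a square containing a hole a terminal. We claim that there are $r$ disjoint paths from the black terminals to the white terminals.

Delete a set of fewer than $r$ squares. Fewer than $19K$ squares are now deleted or blocked. The $\ell^\infty$-balls of radius $19K$ around the terminals are disjoint and contain no blocked square. So some black terminal and some white terminal have intact balls. From each of them we can move vertically, inside its ball, to an intact row of squares. Any two intact rows are joined by an intact column. The claim follows from Menger's theorem.

Let $S_0,\dots,S_m$ be one of these paths. Let $b_0\in S_0$ and $w_m\in S_m$ be its holes. For $i<m$, let $w_i$ be the white cell of $S_i$ on the side facing $S_{i+1}$, and let $b_{i+1}$ be its neighbor in $S_{i+1}$. Cover every unblocked square exactly $\beta$ times by distinct dominoes inside it, making sure that the dominoes $b_iw_i$ are used. Then, on each path, remove the dominoes $b_iw_i$ and insert the dominoes $w_ib_{i+1}$.
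\end{proof}

\begin{proof}[Proof of Proposition~\ref{gadget}]
Choose a prime $\pi\in[s^2,2s^2]$ and a generalized quadrangle as in (F3). Its incidence graph has a perfect matching, which assigns to each point $P$ a line $\lambda_P$ through $P$. Replace each point $P$ by a path on $s$ vertices, called a \emph{segment} and also denoted $P$. Let $T$ be the union of the segments, so $g=O(s^7)=O(K^{14})$. Give the vertices of each segment alternating signs $\chi=\pm1$. Fix a segment $P_0$, and let $\omega$ equal $\chi$ on $P_0$ and $0$ elsewhere.

A \emph{dipole} is a pair of vertices in one segment that have opposite signs and are at distance at least $\rho$. To each incident pair $(P,\lambda)$ with $\lambda\ne\lambda_P$ assign a dipole of $P$, so that every dipole is assigned at least once. This is possible because $\pi\ge s^2$. For $P\neq P_0$, let $C_P$ consist of the first vertex of $P$ and the dipoles assigned to $(P^*,\lambda_P)$ for the other points $P^*$ of $\lambda_P$. The bases are the sets $C_P$ and the edges of the segments. There are $g-1$ of them.

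For segments $P\subset T$ and $P'\subset T'$, the product $P\times P'$ is a checkerboard, and its dominoes are tiles. We cut each board into squares, and block every square containing a cell where $d\ne\beta$. Call $P\subset T$ \emph{dirty} if some board $P\times P'$ has a blocked square. At most $K$ segments are dirty.

\medskip\noindent
{\bf Step 1: the blocked squares.} The sum of $d$ over the blocked cells is at most $8K$. We cover these units one at a time. To cover a unit at $(u,v)$, where $u\in P$, choose a dipole $\{u,u'\}$ and a line $\lambda$ through $P$ to which it is assigned, subject to the following conditions.
\begin{itemize}
\item[(a)] The vertex $u'$ is at distance at least $\rho$ from every row of $P$ that meets a blocked square, and from every vertex of $P$ chosen earlier in the role of $u'$.
\item[(b)] The line $\lambda$ is not $\lambda_{P_0}$, and it contains no dirty point other than $P$.
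\item[(c)] The line $\lambda$ was not chosen earlier, and it meets no earlier line in a point other than $P$.
\end{itemize}
There are at least $s/2-2\rho$ choices of $u'$, and they give different lines. Condition (a) excludes at most $20K\rho$ of them, and (b) excludes at most $K+1$. Each earlier line excludes at most one choice in (c), because the incidence graph has no cycle of length $4$ or $6$. So a choice remains.

Use the tile $C_{P^*}\times\{v\}$, where $\lambda=\lambda_{P^*}$, and call its cells other than $(u,v)$ holes. In a dirty segment the only holes are the cells $(u',v)$, which are controlled by (a). Any other segment meets at most one chosen line. Thus in every board each hole is far from the other holes and from the blocked cells.

\medskip\noindent
{\bf Step 2: balancing the boards.} The \emph{imbalance} of a function on a board is its sum with signs $\chi(u)\chi(v)$. For $v\in P'$, subtracting the tile $C_P\times\{v\}$ changes the imbalance on $P\times P'$ by $\pm1$, with sign determined by $\chi(v)$, and changes no other imbalance. The same is true with rows and columns interchanged. Hence the imbalances of what is left of $d$ after Step 1 have absolute sum at most $2K+8K$. The imbalance on $P_0\times P_0'$ is zero by hypothesis.

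Remove the imbalances one unit at a time. On a board $P\times P'$ with $P\ne P_0$, use a tile $C_P\times\{v\}$. Here $v\in P'$ has the required sign and is at distance at least $\rho$ from every column of $P'$ containing a hole or a blocked cell. On a board $P_0\times P'$, use a tile $\{u\}\times C_{P'}$, with $u\in P_0$ chosen in the same way with respect to rows. All cells of these tiles become holes.

The two steps use at most $18K$ tiles, and each tile meets at most two rows and two columns of any segment. So at most $38K\cdot2\rho<s/2$ positions are ever excluded, and the choices can be made. The tiles are distinct, and the separation property from Step 1 persists.

\medskip
What is left of $d$ now equals $0$ on blocked cells, $\beta-1$ on holes and $\beta$ elsewhere. Each board has at most $36K$ holes, and they are evenly split between the colors because the imbalance is zero. Lemma~\ref{board} completes the tiling.
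\end{proof}

\section{Small representations of quadratic forms}

In this section we write an integer matrix as $X^TY+Y^TX$, with fewer rows than columns and with tight control on the entries. Different columns live on very different scales. This is what allows us to round a real solution to an exact integer solution, one block of columns at a time.

\begin{prop}\label{arith}
There are absolute integer constants $\kappa$ and $J$, with $100\mid J$, such that the following holds for every large multiple $N$ of $J$. Split $[N]$ into consecutive intervals $U_1,\dots,U_J$ of equal size. Let $h_0\ge\log_2N$ be an integer, and put $H_u=\kappa^jh_0$ for $u\in U_j$. Let $Q$ be a symmetric $N\times N$ integer matrix with even diagonal, and let $S_{uv}=2^{-H_u-H_v}Q_{uv}$. Suppose that
\begin{itemize}
\item[(a)] $|S_{uv}|\le\sqrt N\log^2N$ for all $u,v$;
\item[(b)] $S$ has at least $N/4$ eigenvalues $\ge1$ and at least $N/4$ eigenvalues $\le-1$;
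\item[(c)] the leading $\frac N2\times\frac N2$ submatrix of $Q$ has rank at least $N/10$ modulo every prime.
\end{itemize}
Then, with $t=0.99N$, there are $t\times N$ integer matrices $X,Y$ such that
\[
Q=X^TY+Y^TX\qquad\text{and}\qquad|X_{iu}|,\,|Y_{iu}|\le2^{H_u}\log^2N .
\]
\end{prop}

Equip $\RR^{2t}$ with the form $\ip{(x,y)}{(x',y')}=x\cdot y'+y\cdot x'$, which is even on $\ZZ^{2t}$. The words orthogonal, isometry and Gram matrix refer to this form. Lengths $|z|$ and operator norms are Euclidean. We need integer vectors $z_1,\dots,z_N$ with Gram matrix $Q$.

A \emph{hyperbolic pair} is a pair $e,f$ with $\ip ee=\ip ff=0$ and $\ip ef=1$. For a lattice $\Gamma\subseteq\ZZ^{2t}$ and a prime $\pi$, let $\rk_\pi\Gamma$ be the rank modulo $\pi$ of a Gram matrix of $\Gamma$. Intersecting $\Gamma$ with a subspace so that its rank drops by $c$ lowers $\rk_\pi\Gamma$ by at most $2c$.

Effective Witt decompositions over the rationals are known (see \cite{Fuk}). We need integral pairs, and an exponent that does not depend on the dimension.

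\begin{lem}\label{pair}
There is an absolute constant $C_0$ with the following property. Let $t$ be large and $\lambda\ge2t$. Let $\Gamma\subseteq\ZZ^{2t}$ be a lattice whose real span is spanned by vectors of $\Gamma$ of length at most $\lambda$. Suppose that $\rk_\pi\Gamma\ge10$ for every prime $\pi$. Suppose also that, for each choice of sign, the span contains a four-dimensional subspace on which $\pm\ip zz\ge|z|^2/2$. Then $\Gamma$ contains a hyperbolic pair of vectors of length at most $\lambda^{C_0}$.
\end{lem}
\begin{proof}
Call a quantity \emph{small} if it is at most $\lambda^{O(1)}$. Every point of the span is within distance $\lambda^2$ of $\Gamma$. Take a Euclidean orthonormal basis of the positive subspace and a unit vector of the negative one. Multiply these five vectors by $\lambda^3$ and round them to $\Gamma$. The resulting vectors span a sublattice of signature $(4,1)$. By (F1) it contains a small $w\ne0$ with $\ip ww=0$. One of its five generators, say $w^*$, satisfies $\Delta:=\ip w{w^*}\ne0$.

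Let $\Gamma_1$ consist of the vectors of $\Gamma$ orthogonal to $w$ and $w^*$. Orthogonal projection followed by multiplication by $\Delta^2$ maps $\Gamma$ into $\Gamma_1$. So $\Gamma_1$ has a sublattice of full rank with small generators, and every class of $\Gamma_1/\Delta\Gamma_1$ has a small representative.

For each prime $\pi$ we have $\rk_\pi\Gamma_1\ge6$. Thus $\Gamma_1\otimes\ZZ_\pi$ contains an even unimodular sublattice of rank at least $6$. By Chevalley's theorem and Hensel's lemma, this sublattice contains a hyperbolic pair $e_\pi,f_\pi$. For all $\pi\mid\Delta$, approximate $e_\pi-\frac12\ip{w^*}{w^*}f_\pi$ and $f_\pi$ using the Chinese remainder theorem. We obtain small $c,c'\in\Gamma_1$ with
\[
\tfrac12\ip cc+\tfrac12\ip{w^*}{w^*}\equiv0\quad\text{and}\quad\ip c{c'}\equiv1\pmod\Delta .
\]
Hence there are small integers $a,a'$ such that $e=c+w^*+aw$ and $e'=c'+a'w$ satisfy $\ip ee=0$ and $\ip e{e'}=1$. Take $f=e'-\frac12\ip{e'}{e'}e$.
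\end{proof}

\begin{lem}\label{witt}
Let $P,P'$ be real $2t\times r$ matrices whose columns have the same Gram matrix. Suppose that $|Px|\ge0.9|x|$ for all $x$, and that $\|P'-P\|\le\eta\le0.1$. Then there is an isometry $\gamma$ with $\gamma P=P'$ and $\|\gamma-I\|\le9\eta$.
\end{lem}
\begin{proof}
Let $\mathsf J$ be the matrix of the form, so that $\mathsf J^2=I$. Put $F=P+P'$ and $E=\mathsf J(P'-P)$. The matrix $F^TE$ is skew-symmetric because the Gram matrices agree. The pseudoinverse $F^+$ is a left inverse of $F$ of norm at most $1$. Hence
\[
\Omega=EF^+-(EF^+)^T-(F^+)^TF^TEF^+
\]
is skew-symmetric, $\Omega F=E$, and $\|\Omega\|\le3\eta$. With $A=\mathsf J\Omega$ we have $(I+A)P=(I-A)P'$. The Cayley transform $\gamma=(I-A)^{-1}(I+A)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{arith}]
Choose $J$ and $\kappa$ sufficiently large in terms of $C_0$. Put $m=N/J$ and $L_j=2^{\kappa^jh_0}$, so that $L_0\ge N$ and $L_j=L_{j-1}^\kappa$.

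\medskip\noindent
{\bf A real solution.} In the coordinates $z^\pm=(x\pm y)/\sqrt2$ we have $\ip zz=|z^+|^2-|z^-|^2$. We build a $2t\times N$ matrix $Z$ from an orthonormal eigenbasis of $S$. For an eigenvector $\xi$ with eigenvalue $\mu$, proceed as follows. If $|\mu|\ge1$, use $\sqrt{|\mu|}\,\xi^T$ as a row whose coordinate has the sign of $\mu$. Otherwise use $\sqrt{2+\mu}\,\xi^T$ as a positive row and $\sqrt2\,\xi^T$ as a negative row.

By (b), at most $3N/4$ rows of each sign are used, and we set the others to zero. The columns $Z_u$ have Gram matrix $S$, and $|Zx|\ge|x|$ for all $x$. By (a),
\[
|Z_u|^2\le4+\bigl((S^2)^{1/2}\bigr)_{uu}\le4+\bigl((S^2)_{uu}\bigr)^{1/2}\le4+N\log^2N .
\]
The unused coordinates span subspaces $E^+$ and $E^-$ of dimension at least $0.24N$. They are orthogonal to all the $Z_u$, and $\ip zz=\pm|z|^2$ on $E^\pm$. Now apply independent random rotations to $z^+$ and $z^-$. This preserves all these properties. By concentration on the sphere, for some choice of rotations every coordinate of every $Z_u$ is $O(\log^{3/2}N)$.

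\medskip\noindent
{\bf The induction.} For $j=0,\dots,J$ we construct an isometry $\gamma_j$ with $\|\gamma_j-I\|\le2jN^{-3}$ and with two further properties, concerning the indices $u,v\in U_1\cup\dots\cup U_j$.
\begin{itemize}
\item The vectors $z_u=2^{H_u}\gamma_jZ_u$ are integral.
\item There are integer vectors $z_u^*$ with $\ip{z_u^*}{z_v}=\delta_{uv}$ and $|z_u^*|\le L_j^2$.
\end{itemize}
Note that $|z_u|\le NL_j\le L_j^2$ automatically. For $j=J$, the vectors $z_u$ are the columns required by the proposition.

Start with $\gamma_0=I$. In step $j$, write $M=L_{j-1}$ and $L=L_j=M^\kappa$, and call the indices in $U_1\cup\dots\cup U_{j-1}$ \emph{old}. For $v\in U_j$ let $\zeta_v=L\gamma_{j-1}Z_v$, so that $|\zeta_v|\le ML$. These vectors have the inner products prescribed by $Q$, both with each other and with the old $z_u$.

Round $\zeta_v$ to an integer vector. Each inner product with an old $z_u$ is then wrong by an integer of size at most $NM^2$. Correct these errors with the vectors $z_u^*$. We obtain integer vectors $z_v^0$ that have the correct inner products with all old $z_u$ and satisfy $|z^0_v-\zeta_v|\le2M^6$. The remaining errors
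\[
\mathcal E_{vw}=Q_{vw}-\ip{z_v^0}{z_w^0}\qquad(v,w\in U_j)
\]
form a symmetric integer matrix with even diagonal and entries at most $M^8L$ in absolute value.

\medskip\noindent
\emph{Claim.} There are $2m$ mutually orthogonal hyperbolic pairs in $\ZZ^{2t}$, consisting of vectors of length at most $L^{0.1}$ that are orthogonal to all old $z_u$ and to all $z_v^0$.

\medskip
Let $\Gamma_0$ be the lattice of integer vectors orthogonal to the old $z_u$, and let $n_0$ be the number of old indices. The vectors $z_u^*$ show that the old $z_u$ are independent modulo every prime $\pi$. So $\Gamma_0$ reduces modulo $\pi$ to the orthogonal complement of their span. A subspace and its orthogonal complement have the same radical. Writing $Q_{\rm old}$ for the leading $n_0\times n_0$ submatrix of $Q$, we get
\[
\rk_\pi\Gamma_0=2t-2n_0+\operatorname{rank}_{\FF_\pi}Q_{\rm old}\ge0.08N .
\]
The inequality is immediate if $n_0\le N/2$, and it follows from (c) otherwise.

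We find the pairs one at a time. Let $\Gamma\subseteq\Gamma_0$ be the lattice of vectors that are also orthogonal to the $z_v^0$ and to the pairs already found. Its covolume is at most the product of the lengths of an independent set of defining vectors, hence at most $M^{2N}L^{6m}$. Its successive minima are all at least $1$. By Minkowski's second theorem their product is at most $(2N)^NM^{2N}L^{6m}\le M^{4N}L^{6m}$. So all but at most $N/100$ of them are at most
\[
\lambda=M^{400}L^{600/J}.
\]
Let $\Gamma'$ be the intersection of $\Gamma$ with the span of its vectors of length at most $\lambda$. Its corank in $\Gamma_0$ is at most $5m+N/100\le N/50$. Thus $\rk_\pi\Gamma'\ge0.04N$ for every $\pi$. The subspaces $\gamma_{j-1}E^\pm$ lie in the span of $\Gamma_0$, so each meets the span of $\Gamma'$ in dimension at least $0.22N$. On these intersections $\pm\ip zz\ge|z|^2/2$. Lemma~\ref{pair} now gives a new pair, of length at most $\lambda^{C_0}\le L^{0.1}$. This proves the claim.

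Label the pairs $(e_v,f_v)$ and $(e'_v,f'_v)$ for $v\in U_j$. Write $\mathcal E=\mathcal F+\mathcal F^T$ with $\mathcal F$ integral and upper triangular. With $R=\lceil L^{0.6}\rceil$, we can write $\mathcal F=\mathcal F^0+R\mathcal F^1$, where $\mathcal F^0$ and $\mathcal F^1$ are integer matrices with entries at most $R$ in absolute value. Set
\[
z_v=z_v^0+f_v+Rf'_v+\sum_{w\in U_j}\bigl(\mathcal F^0_{wv}e_w+\mathcal F^1_{wv}e'_w\bigr).
\]
The added vectors have Gram matrix $\mathcal E$ and are orthogonal to the old $z_u$ and to all the $z_w^0$. So all inner products now agree with $Q$. Moreover $|z_v-\zeta_v|\le L^{0.8}$.

For $v\in U_j$ take $z_v^*=e_v$. For old $u$ replace $z_u^*$ by $z_u^*-\sum_{v\in U_j}\ip{z_u^*}{z_v}e_v$. These vectors have the required inner products and have length at most $L^2$.

Finally, let $P$ have the columns $\gamma_{j-1}Z_u$ for $u\in U_1\cup\dots\cup U_j$, and let $P'$ have the columns $2^{-H_u}z_u$. Then $\|P'-P\|\le\sqrt NL^{-0.2}$. Lemma~\ref{witt} gives an isometry $\gamma$ with $\gamma P=P'$ and $\|\gamma-I\|\le N^{-3}$. Take $\gamma_j=\gamma\gamma_{j-1}$.
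\end{proof}

\section{Upper bound on $ad(G_{n,p})$}

We now prove part ii, so assume that $q\le(\log n)^{-230}$. Apply Proposition~\ref{gadget} with $K=\lceil\log^8n\rceil$. Then $g=O(\log^{112}n)$, and so $qg^2\le1$.

Take $\kappa$ and $J$ from Proposition~\ref{arith}, let $h_0=\lceil\log_2n\rceil$, and define the numbers $H_u=O(\log n)$ as there. The average of $H_u+1$ is $\bar H=1+h_0(\kappa+\dots+\kappa^J)/J$. Let $\ell$ be the least power of two with $\ell^3\ge4n/(g\bar H)$, and let $N$ be the largest multiple of $J$ with $g\ell\bar HN\le n$. Then
\begin{equation}\label{sizes}
\ell=n^{1/3+o(1)},\qquad\ell^2/33\le N\le\ell^2/4,\qquad N=\Omega\bigl(n^{2/3}\log^{-76}n\bigr).
\end{equation}
A \emph{chain} is a pair $\tau=(u,h)$ with $u\in[N]$ and $0\le h\le H_u$. For each chain $\tau$ and each \emph{position} $\alpha\in[\ell]$, fix a copy of the gadget in $V$, denoted $(\tau,\alpha)$, with all copies disjoint. There are $n_1=\ell\bar HN$ gadgets. Let $V_0$ be their union.

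\subsection{Edges inside the gadgets}

Choose a prime $\pi_0\in[\sqrt n,2\sqrt n]$, and identify the gadgets with distinct points of $\FF_{\pi_0}^2$. Call two gadgets \emph{linked} if the line through them has slope in $\{1,\dots,g^2\}$. Under a random identification, the probability that some gadget is linked to $13$ gadgets of a single chain is at most $n^2(2\ell g^2/\pi_0)^{13}=o(1)$. Fix an identification for which this does not happen.

Inside each gadget, list the edges of $D$ with multiplicity. There are at most $g^2$ of them. For each line of slope $i\in\{1,\dots,g^2\}$ and each parity, form a \emph{correcting biclique} as follows. From each gadget on the line whose position has that parity, take the $i$th edge if it exists, and put one of its ends on each side.

There are at most $2g^2\pi_0=o(N)$ correcting bicliques, and they cover the edges inside the gadgets exactly. Between two different gadgets they cover at most two pairs, each once. They cover no such pair unless the two gadgets are linked and their positions have the same parity. Let $D'$ be what remains of $D[V_0]$.

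\subsection{The reduced form}

Give each gadget $T$ a variable $y_T$. In the quadratic form of $D'$, substitute $x_v=\omega(v)y_T$ for $v\in T$, and call the result $F(y)$. It has no square terms. Substituting $y_{(\tau,\alpha)}=z_\tau$ gives a form $\bar F(z)$. The further substitution
\begin{equation}\label{binary}
z_{(u,h)}=2^hw_u
\end{equation}
gives a form $\frac12w^TQw$, where $Q$ is a symmetric integer matrix with even diagonal.

Order the gadgets lexicographically. For a form in the $y_T$ without square terms, let $f(T,T')$ be the coefficient of $y_Ty_{T'}$ if $T<T'$, and $0$ otherwise. We say that the form has \emph{discrepancy at most $\Delta$} if
\[
\Bigl|\sum_{\alpha\in I,\ \alpha'\in I'}f\bigl((\tau,\alpha),(\tau',\alpha')\bigr)\Bigr|\le\Delta\max\{|I|,|I'|\}
\]
for all chains $\tau,\tau'$ and all intervals $I,I'\subseteq[\ell]$.

\begin{lem}\label{typical}
The following statements hold whp.
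\begin{itemize}
\item[1.] Between any two gadgets, $D$ differs from $\beta$ on at most $\log n$ pairs.
\item[2.] The form $F$ has discrepancy $O(\log n)$.
\item[3.] The matrix $Q$ satisfies conditions (a), (b) and (c) of Proposition~\ref{arith}.
\end{itemize}
\end{lem}
\begin{proof}
Statement 1 follows from $qg^2\le1$ and a union bound.

For statement 2, fix $\tau,\tau',I,I'$. The weights in each gadget sum to zero. So the contribution of $D$ to the sum above is a sum of independent variables of mean zero, each bounded by $1$, with total variance at most $qg^2|I||I'|\le|I||I'|$. By Bernstein's inequality it is $O(\max\{|I|,|I'|\}\log n)$ with probability at least $1-n^{-10}$. The correcting bicliques contribute at most $24|I|$. A union bound gives statement 2.

It follows that the coefficients of $\bar F$ are $O(\ell\log n)$. The same bound holds for the entries of $S$, so (a) follows from (\ref{sizes}).

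Define $Q^0$ and $S^0$ like $Q$ and $S$, using $D[V_0]$ in place of $D'$. Each correcting biclique contributes a matrix of rank at most two to $Q^0-Q$. So this difference has rank $o(N)$ over every field. The entries of $S^0$ on and above the diagonal are independent. Let $s=2\cdot10^4K^2$ be the number of nonzero weights in a gadget. An off-diagonal entry has mean zero and variance $(1+o(1))\sigma^2$, where
\[
\sigma^2=p(1-p)(4s\ell/3)^2\to\infty .
\]
It is a sum of independent centered variables bounded by $1$, so its fourth moment is $O(\sigma^4)$. A diagonal entry has mean $O(s\ell)$ and variance $O(\sigma^2)$, so its second moment is $O(\sigma^2/q)=o(\sigma^2N)$. By (F2), whp $S^0$ has $(1/2-o(1))N$ eigenvalues $\ge1$ and $(1/2-o(1))N$ eigenvalues $\le-1$. Interlacing gives (b).

For (c), consider the block of $Q^0$ with rows $u\le N/4$ and columns $N/4<u'\le N/2$. Its entries are independent. Each entry involves at least $\ell^2$ multiplicities with coefficient $\pm1$, coming from the chains with $h=0$. We may generate a multiplicity by tossing a fair coin with probability $2q$, and taking the value $\beta$ otherwise. Since $q\ell^2\to\infty$, each entry takes any given value modulo any prime with probability at most $2/3$.

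Thus, modulo a fixed prime, a row of the block lies in a given subspace of dimension at most $N/8$ with probability at most $(2/3)^{N/8}$. Summing over the choice of spanning rows, we see that the rank is less than $N/8$ with probability at most $2^N(2/3)^{N^2/64}$. So whp the rank is at least $N/8$ modulo every prime up to $e^{N\log^2n}$. In particular the block has a nonzero minor of order at least $N/8$. The entries are at most $n^{O(1)}$, so no larger prime divides this minor. Since $N/8-o(N)\ge N/10$, condition (c) follows.
\end{proof}

From now on we assume the conclusions of Lemma~\ref{typical}.

\begin{lem}\label{products}
We can write $F=\sum_ia_ib_i$ with at most $n_1-N/100$ terms, where $a_i$ and $b_i$ are integer linear forms with no common variable, and each term is of one of the following two kinds.
\begin{itemize}
\item In a \emph{heavy} term, all coefficients are $O(\log^2n)$. The form $a_i$ involves only gadgets in one even position $\alpha_i$, and $b_i$ involves only gadgets in one odd position $\alpha_i'$. Different heavy terms have different pairs $(\alpha_i,\alpha_i')$.
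\item In a \emph{light} term, $a_i$ involves two gadgets, with coefficients at most $2$ in absolute value, and the coefficients of $b_i$ are $O(\log^7n)$. Each gadget occurs in $a_i$ for at most four light terms.
\end{itemize}
\end{lem}
\begin{proof}
{\bf Heavy terms.} Take $X$ and $Y$ from Proposition~\ref{arith}. For each $i\le t$ independently, exchange the $i$th rows of $X$ and $Y$ with probability $1/2$. Then expand all entries independently in random binary digits, as follows.

For an entry $\xi$ in column $u$, put $\xi_0=\xi$. Let $\xi_{h+1}$ be $\xi_h/2$, rounded up or down with equal probability if it is not an integer. The digits are $\xi_h-2\xi_{h+1}$ for $0\le h<H_u$, followed by $\xi_{H_u}$. The top digit has mean $2^{-H_u}\xi$ and the others have mean zero. All digits are $O(\log^2n)$, and their sum with weights $2^h$ is $\xi$. Denote the digits of $X_{iu}$ and $Y_{iu}$ by $X_{i\tau}$ and $Y_{i\tau}$, where $\tau=(u,h)$.

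The sum $\sum_iX_{i\tau}Y_{i\tau'}$ has independent terms of size $O(\log^4n)$. Its mean is $S_{uu'}/2$ if $\tau=(u,H_u)$ and $\tau'=(u',H_{u'})$, and is zero otherwise. By Hoeffding's inequality we can fix an outcome with
\begin{equation}\label{digits}
\Bigl|\sum_iX_{i\tau}Y_{i\tau'}\Bigr|=O(\ell\log^5n)\qquad\text{for all }\tau,\tau'.
\end{equation}

There are $\ell^2/4\ge t$ pairs consisting of an even and an odd position. Assign distinct such pairs $(\alpha_i,\alpha_i')$ to the indices $i\le t$ uniformly at random, and set
\[
a_i=\sum_\tau X_{i\tau}\,y_{(\tau,\alpha_i)},\qquad b_i=\sum_\tau Y_{i\tau}\,y_{(\tau,\alpha'_i)}.
\]
For a fixed set of $\nu$ pairs, the sum of $X_{i\tau}Y_{i\tau'}$ over the indices assigned to that set is a sample without replacement from a list padded with zeros. By (\ref{digits}) its mean is $O(\nu\ell^{-1}\log^5n)$. By Hoeffding's inequality it deviates from its mean by $O(\sqrt\nu\log^5n)$ with probability at least $1-n^{-10}$. Each sum in the definition of discrepancy consists of at most two such samples, with $\nu\le|I||I'|$. So we can fix an assignment for which $\sum_{i\le t}a_ib_i$ has discrepancy $O(\log^5n)$.

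\medskip\noindent
{\bf Light terms between chains.} Let $R(z)$ be the result of substituting $y_{(\tau,\alpha)}=z_\tau$ in $F-\sum_{i\le t}a_ib_i$. Its coefficients are bounded by some $\theta=O(\ell\log^5n)$. It vanishes under (\ref{binary}), because $Q=X^TY+Y^TX$. Put $\delta_{u,h}=z_{(u,h+1)}-2z_{(u,h)}$ for $h<H_u$. We claim that
\begin{equation}\label{carry}
R=\sum_{u,h}\delta_{u,h}\,c_{u,h}(z)
\end{equation}
for some integer linear forms $c_{u,h}$ with coefficients $O(\ell\log^6n)$.

For each $u\le u'$, treat separately the part $\sum_{h,h'}r_{hh'}z_{(u,h)}z_{(u',h')}$ of $R$. It satisfies $\sum r_{hh'}2^{h+h'}=0$. We process the diagonals $h+h'=0,1,2,\dots$ in order. The identity
\[
z_{(u,h)}z_{(u',h'+1)}-z_{(u,h+1)}z_{(u',h')}=z_{(u,h)}\delta_{u',h'}-\delta_{u,h}z_{(u',h')}
\]
lets us collect the current diagonal into a single monomial. Since the weighted sum is zero, the coefficient of this monomial is even, and on the last diagonal it is zero. Using $2z_{(u,h)}=z_{(u,h+1)}-\delta_{u,h}$, or the same identity for $u'$, we carry half of it to the next diagonal. Each diagonal has $O(\log n)$ entries, and carries are halved, so every amount moved is $O(\theta\log n)$. Each product of a $\delta$ and a $z$ is used $O(1)$ times. This proves (\ref{carry}).

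For each $\delta_{u,h}$, form a light term with $a=y_{((u,h+1),1)}-2y_{((u,h),1)}$. To define $b$, spread each coefficient of $c_{u,h}$ as evenly as integers allow over the positions $2,\dots,\ell$ of its chain. The coefficients of $b$ are $O(\log^6n)$. Every monomial in these $\bar HN-N$ terms involves position $1$, so their sum has discrepancy $O(\log^6n)$.

\medskip\noindent
{\bf Light terms along chains.} Subtract all the terms found so far from $F$. The remainder has no square terms and has discrepancy $O(\log^6n)$. For each pair of chains $\tau\le\tau'$ its coefficients sum to zero. Apply Lemma~\ref{flow} to each pair, using the triangle when $\tau=\tau'$.

A unit of flow along a grid edge corresponds to a product $\pm(y_{(\tau,\alpha)}-y_{(\tau,\alpha+1)})y_{T'}$, where $T'$ is neither of the two gadgets in the first factor. Grouping these products by their first factor gives $(\ell-1)\bar HN$ light terms, with coefficients $O(\log^7n)$.

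The total number of terms is $t+(\bar HN-N)+(\ell-1)\bar HN=n_1-N/100$.
\end{proof}

\subsection{From products to bicliques}

In each gadget choose three disjoint reserves, each containing $K$ vertices of weight $1$ and $K$ vertices of weight $-1$. We turn each term $a_ib_i$ of Lemma~\ref{products} into a biclique $(A_i,B_i)$. If $y_T$ has coefficient $c\neq0$ in $a_i$, put into $A_i$ exactly $|c|$ vertices of $T$ whose weight has the sign of $c$. Define $B_i$ from $b_i$ in the same way. We make these choices according to three rules.
\begin{itemize}
\item The sets $A_i$ of light terms use the first reserve and are pairwise disjoint.
\item The sets $A_i$ of heavy terms use the second reserve.
\item All sets $B_i$ use the third reserve. For a light term, $B_i$ avoids in each gadget the at most four vertices joined to $A_i$ by a correcting biclique.
\end{itemize}
The reserves are large enough because $K\ge\log^8n$.

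These bicliques are pairwise edge-disjoint. Indeed, a common edge of two of them would have one end in $A_i\cap A_j$ and the other in $B_i\cap B_j$. Both terms would then be heavy, with the same pair of positions. They also share no edge with a correcting biclique. For light terms this is the third rule, and heavy terms only join positions of different parity. None of them has an edge inside a gadget.

Since $D\ge1$ on every pair, we can remove all these bicliques from $D'$. The remaining multigraph $D''$ has multiplicities in $\{0,1,2\}$ and no edges inside gadgets. Between any two gadgets, the bicliques just removed cover $O(\log^7n)$ pairs. So $D''$ differs from $\beta$ there on at most $\log n+2+O(\log^7n)\le K$ pairs.

The substitution $x_v=\omega(v)y_T$ turns $x(A_i)x(B_i)$ into $a_ib_i$. The identity $F=\sum a_ib_i$ therefore says that
\[
\sum_{v\in T,\ v'\in T'}\omega(v)\omega(v')D''_{vv'}=0
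\]
for every two gadgets $T,T'$. By Proposition~\ref{gadget}, the part of $D''$ between $T$ and $T'$ is a sum of distinct tiles. For each base $A$ of each gadget, merge all the tiles $A\times\{v\}$ that are used into one biclique. This partitions $D''$ into at most $(g-1)n_1$ bicliques. Altogether,
\[
bp(D[V_0])\le o(N)+(n_1-N/100)+(g-1)n_1=|V_0|-N/100+o(N).
\]
Lemma~\ref{extend} now gives $bp(D)\le n-N/200$ whp. By (\ref{sizes}), this proves part ii of Theorem~\ref{main}.

\section{Conclusion}

We have determined the second-order term of $ad(G_{n,p})$, up to a polylogarithmic factor, on two wide ranges of densities. Several questions remain.
\begin{itemize}
\item The main one is the case of constant $p$. For $p=1/2$, the bound of \cite{ACGKM} and part i of Theorem~\ref{main} give
\[
(2-o(1))\log_2n\le n-ad(G_{n,1/2})=O(n^{2/3}\log n)\quad\text{whp}.
\]
Our construction does not apply there, because Proposition~\ref{gadget} tolerates only a sparse set of exceptional multiplicities. We do not know whether this restriction is essential.

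\item If the saving is logarithmic for constant $p$, then it changes sharply as $q\to0$. Suppose that $q\to0$ and $q\ge(\log n)^{-230}$. Apply the construction of Section~6 to $m=\lfloor\exp(q^{-1/230})\rfloor$ of the vertices, and then use Lemma~\ref{extend}. This gives a saving of $m^{2/3-o(1)}$ whp. The saving therefore exceeds every power of $\log n$ as soon as $q\le(\log\log n)^{-231}$. Where does the transition occur?

\item Is $n-ad(G_{n,p})=\Theta(n^{2/3})$ whp in the range of part ii? It would also be interesting to know whether the exponent $2/3$ persists over the whole sparse range in which $G_{n,p}$ has diameter two. In our proof the hypothesis $q\ge n^{-1/12}$ is needed in full only in Case~1 of Section~3.
\end{itemize}

\end{document}
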